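# Limit laws and efficiency of two-step estimation for non-hereditary Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stationary Gibbs point processes with an unknown, possibly non-hereditary, hardcore interaction. Dereudre and Lavancier proved the consistency of the procedure which estimates the hardcore parameter and plugs it into the pseudo-likelihood, and left its asymptotic normality open. We prove asymptotic normality without any mixing or uniqueness assumption, for vector hardcore parameters and for smooth interactions of possibly infinite range. When the hardcore parameter only governs the support, no rate of convergence is required of its estimator. We also obtain the joint limit law of the two estimators, which is a product of exponential and Gaussian laws. Finally, for finite range exponential families, a block version of the procedure needs no removable points, is asymptotically normal whenever the parameter is identifiable, and attains the Fisher information whenever the latter is finite.

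## 1. Introduction

Many Gibbs models forbid certain point configurations. Spheres may not overlap, the cells of a tessellation may not be too large, or each point may be required to have close neighbors. The last two constraints are non-hereditary, since deleting a point can violate them. Such a model has a hardcore parameter $\alpha$, which describes the constraint, and a parameter $\theta$, which describes the smooth interaction.

Dereudre and Lavancier [9] extended the Campbell equilibrium equation to this setting by means of removable points. They estimated $\alpha$ by the tightest constraint $\hat\alpha_n$ compatible with the data in a window $\Lambda_n$, and then $\theta$ by a pseudo-likelihood estimator $\hat\theta_n$ computed at $\hat\alpha_n$. Their Theorem 2 states that this pair is strongly consistent. They left open the asymptotic normality of $\hat\theta_n$ when $\alpha$ is estimated.

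The central limit theorems known to us treat the hardcore as given. For finite range interactions, see [15, 3, 7] and, for the Takacs–Fiksel method, [6]. Pair potentials decaying like $|x|^{-s}$ with $s>2d$ are treated in [8]. Maximum likelihood is consistent for a classical hardcore distance and the other parameters jointly [10], but its asymptotic normality is known only for regular parameters under weak dependence [17, 14].

Section 3 contains our main tool. The Campbell equation yields an identity between the terms that the plug-in deletes from the pseudo-likelihood and the sites that determine $\hat\alpha_n$. The latter occupy a region of bounded volume. This is an analogue of Efron's identity for convex hulls [11]; related ideas for Poisson processes appear in [1, 16].

In Section 4 we deduce that $\hat\theta_n$ is asymptotically equivalent to the estimator computed with the true $\alpha^*$, and that
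$$\Big(|\Lambda_n|(\alpha^*-\hat\alpha_n),\ |\Lambda_n|^{1/2}(\hat\theta_n-\theta^*)\Big)\ \Longrightarrow\ (\mathcal E,\mathcal N).$$
Here $\mathcal E$ has independent exponential coordinates and $\mathcal N$ is an independent Gaussian vector. The Gaussian part adapts the Stein-type argument of [4, 15], and the exponential part adapts Chen's method [5]. Poisson approximation for Gibbs processes is usually derived from weak dependence (see, for instance, [12]), whereas ergodicity suffices here.

Pseudo-likelihood may lose information, and it fails if no point is removable. In Section 5 we address both defects by using growing blocks. The construction descends from Besag's coding [2], and the efficiency of block pseudo-likelihoods was studied for lattice fields by Janžura [13]. Our result allows phase transition and an unknown non-hereditary hardcore.

Section 6 checks the assumptions of Section 4 for the three models of [9], at all interior parameter values.

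Unlike [9], we assume differentiability in $\theta$ and a hardcore of finite range. Efficiency is meant in the Cramér–Rao sense, conditionally on the boundary condition. We prove neither a local minimax theorem nor a limit law for the full maximum likelihood estimator.

## 2. Definitions and notation

### 2.1. State space

Let $d\ge2$ and let $\mathcal M$ be the space of simple locally finite point configurations in $\mathbb R^d$. It may be replaced by a measurable subset stable under translations and under modifications in bounded sets.

For a Borel set $\Lambda$, we write $\gamma_\Lambda$ for the restriction of $\gamma$, $\mathcal F_\Lambda$ for the $\sigma$-algebra it generates, and $\pi_\Lambda$ for the unit Poisson law on $\Lambda$. We denote by $\Lambda^r$ the closed $r$-neighborhood of $\Lambda$, and put $\Lambda^{-r}=\{x:\bar B(x,r)\subset\Lambda\}$ and $C_x=x+[0,1)^d$. The shift by $-x$ is $\tau_x$, and $c$ is a constant that may change from line to line.

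### 2.2. Interaction

The parameter $\alpha$ lies in a compact box $\mathcal A\subset\mathbb R^q$, ordered coordinatewise. The parameter $\theta$ lies in a compact convex set $\Theta\subset\mathbb R^p$. The true value is $(\alpha^*,\theta^*)$, with $\theta^*$ interior to $\Theta$.

The energies $H_\Lambda^{\alpha,\theta}:\mathcal M\to\mathbb R\cup\{+\infty\}$, indexed by bounded Borel sets, are translation invariant. They are also compatible: for $\Delta\subset\Lambda$,
$$H^{\alpha,\theta}_\Lambda(\gamma)=H^{\alpha,\theta}_\Delta(\gamma)+\varphi^{\alpha,\theta}_{\Delta,\Lambda}(\gamma_{\Delta^c}),\tag{1}$$
where $\varphi$ takes values in $\mathbb R\cup\{+\infty\}$. A configuration is *valid* if all its energies are finite at the true parameter. The following two assumptions are in force throughout.

**S1.** The set $\{\alpha:H^{\alpha,\theta}_\Lambda(\gamma)<\infty\}$ does not depend on $\theta$. It is either empty or equal to $\{\alpha\in\mathcal A:\alpha\ge A_\Lambda(\gamma)\}$ for some $A_\Lambda(\gamma)\in\mathcal A$. If it is empty, we give all coordinates of $A_\Lambda(\gamma)$ the value $+\infty$.

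**S2.** There is $R>0$ such that $A_\Delta(\gamma')=A_\Delta(\gamma)$ whenever $\gamma$ is valid and $\gamma'=\gamma$ on $\Delta^R$.

Assumption S1 is a vector form of S1–S2 in [9], with closed rather than open constraints. In the examples this does not change the Gibbs measures, and it amounts to letting $\epsilon_n\downarrow0$ in Remark 3 of [9].

By (1), $A_\Delta\le A_\Lambda$ for $\Delta\subset\Lambda$. Also by (1), a modification $\gamma'$ inside $\Lambda$ of a valid configuration is valid if and only if $A_\Lambda(\gamma')\le\alpha^*$.

For $x\in\Lambda$ and $\alpha\ge A_\Lambda(\gamma)$, the local energy is
$$h^{\alpha,\theta}(x,\gamma)=H^{\alpha,\theta}_\Lambda(\gamma+\delta_x)-H^{\alpha,\theta}_\Lambda(\gamma).$$
A point $x\in\gamma\cap\Lambda$ is *$\alpha$-removable*, written $x\in\mathcal R^\alpha(\gamma)$, if $A_\Lambda(\gamma-\delta_x)\le\alpha$. By (1), neither notion depends on $\Lambda$. We abbreviate $h^\theta=h^{\alpha^*,\theta}$ and $h=h^{\theta^*}$.

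### 2.3. Gibbs states

A Gibbs measure is a probability measure on valid configurations under which $\gamma_\Lambda$, given $\mathcal F_{\Lambda^c}$, has density $e^{-H_\Lambda}/Z_\Lambda(\gamma_{\Lambda^c})$ with respect to $\pi_\Lambda$, where $0<Z_\Lambda<\infty$.

We fix a stationary ergodic Gibbs measure $\mu$ for the true parameter, and write $P$ and $E$ for probability and expectation under it. Stationary Gibbs measures are mixtures of ergodic ones [18]. For a non-ergodic measure whose components satisfy our hypotheses, the limit laws are the corresponding mixtures.

A pair $(x,\gamma)$ with $x\notin\gamma$ is *admissible* if $\gamma$ and $\gamma+\delta_x$ are both valid. Functions of pairs are set to zero on all other pairs. Put
$$\mathsf D_\Lambda(F)=\sum_{x\in\mathcal R^{\alpha^*}(\gamma)\cap\Lambda}F(x,\gamma-\delta_x),\qquad \mathsf B_\Lambda(F)=\int_\Lambda F(x,\gamma)\,dx .$$
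The Campbell equilibrium equation [9, Proposition 2] states that, for measurable $F\ge0$,
$$E\,\mathsf D_\Lambda(F)=E\,\mathsf B_\Lambda(Fe^{-h}).\tag{2}$$

To *resample* $\gamma$ in $\Delta$ is to redraw $\gamma_\Delta$ from its conditional law given $\mathcal F_{\Delta^c}$. The original and resampled configurations are exchangeable, and they are conditionally independent given $\mathcal F_{\Delta^c}$.

## 3. An Efron identity for the hardcore estimator

In this section $\Lambda$ is fixed and $A=A_\Lambda$. We first show that two distant modifications cannot both lower the same coordinate of $A$.

**Lemma 1.** *Let $\Delta',\Delta''\subset\Lambda$ be at distance greater than $R$. Let $\gamma,\gamma',\gamma''$ be valid, with $\gamma'=\gamma$ outside $\Delta'$ and $\gamma''=\gamma$ outside $\Delta''$. Then $A(\gamma)\le A(\gamma')\vee A(\gamma'')$.*

**Proof.** Let $\alpha=A(\gamma')\vee A(\gamma'')$. Since $H_\Lambda^{\alpha,\theta}(\gamma')$ is finite, so is $\varphi^{\alpha,\theta}_{\Delta',\Lambda}(\gamma_{\Delta'^c})$. By S2, $A_{\Delta'}(\gamma)=A_{\Delta'}(\gamma'')\le\alpha$, so $H^{\alpha,\theta}_{\Delta'}(\gamma)$ is finite too. Hence $H_\Lambda^{\alpha,\theta}(\gamma)<\infty$ by (1). □

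Let $\gamma\triangle x$ denote $\gamma-\delta_x$ if $x\in\gamma$, and $\gamma+\delta_x$ otherwise. Among the $x\in\Lambda$ for which $\gamma\triangle x$ is valid, define the *blocked* and the *pivotal* sites by
$$\mathrm{Bl}=\{x:A(\gamma\triangle x)\not\le A(\gamma)\},\qquad \mathrm{Piv}=\{x:A(\gamma\triangle x)\not\ge A(\gamma)\}.$$
The blocked sites are the births and deaths allowed by $\alpha^*$ but forbidden by the estimate $A(\gamma)$. For $F\ge0$, introduce the random measure $\nu_F(\Delta)=\mathsf D_\Delta(F)+\mathsf B_\Delta(Fe^{-h})$.

**Proposition 1.** *We have $E\,\nu_F(\mathrm{Bl})=E\,\nu_F(\mathrm{Piv})$. Moreover, $\mathrm{Piv}$ is a union of $q$ sets of diameter at most $R$.*

**Proof.** Let $\chi_+(x,\gamma)$ be the indicator of $A(\gamma+\delta_x)\not\le A(\gamma)$, and $\chi_-(x,\gamma)$ that of $A(\gamma)\not\le A(\gamma+\delta_x)$. Then
$$\nu_F(\mathrm{Bl})=\mathsf D_\Lambda(F\chi_-)+\mathsf B_\Lambda(F\chi_+e^{-h}),\qquad \nu_F(\mathrm{Piv})=\mathsf D_\Lambda(F\chi_+)+\mathsf B_\Lambda(F\chi_-e^{-h}).$$
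Equation (2) gives the identity. By Lemma 1 applied to singletons, two sites that lower the same coordinate of $A$ are within distance $R$. □

There is a similar statement for resampling.

**Lemma 2.** *Let $\Delta_i\subset\Lambda$ be at mutual distances greater than $R$, and let $\gamma^i$ be $\gamma$ resampled in $\Delta_i$. Then $\sum_iP(A(\gamma^i)\ne A(\gamma))\le2q$.*

**Proof.** Given $\gamma$, Lemma 1 shows that each coordinate of $A$ can be lowered by a valid modification in at most one $\Delta_i$. Thus $\sum_iP(A(\gamma^i)\not\ge A(\gamma))\le q$. By exchangeability, the same bound holds with $\not\le$. □

## 4. Asymptotic distribution of the pseudo-likelihood estimator

Put $v_n=|\Lambda_n|$ and $\hat\alpha_n=A_{\Lambda_n}(\gamma)$. For $\alpha\ge\hat\alpha_n$, the contrast of [9] is
$$PLL_n(\alpha,\theta)=\frac1{v_n}\Big[\int_{\Lambda_n}e^{-h^{\alpha,\theta}(x,\gamma)}dx+\sum_{x\in\mathcal R^\alpha(\gamma)\cap\Lambda_n}h^{\alpha,\theta}(x,\gamma-\delta_x)\Big].$$
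As in [9], the local energies may involve points outside $\Lambda_n$. Let $\hat\theta_n$ minimize $PLL_n(\hat\alpha_n,\cdot)$ and let $\tilde\theta_n$ minimize $PLL_n(\alpha^*,\cdot)$.

We write $\|\cdot\|$ for the norm of $C^2(\Theta)$, and set
$$f=\nabla_\theta h^{\theta}\big|_{\theta=\theta^*},\qquad U(\Lambda)=\mathsf D_\Lambda(f)-\mathsf B_\Lambda(fe^{-h}).$$
Thus $U(\Lambda_n)=v_n\nabla_\theta PLL_n(\alpha^*,\theta^*)$. Our hypotheses are the following.

**H1.** The sets $\Lambda_n$ are compact and convex, and they increase to $\mathbb R^d$.

**H2.** On admissible pairs, $\theta\mapsto h^\theta$ is $C^2$. The function $\|e^{-h^\cdot}\|+\|h^\cdot\|e^{-h}$, evaluated at $(0,\gamma)$, is integrable.

**H3.** $\nu_{1+|f|}(C_0)\in L^2(\mu)$.

**H4.** $P(h^\theta(0,\gamma)\neq h(0,\gamma))>0$ for $\theta\ne\theta^*$, and $W=E[(ff^\top e^{-h})(0,\gamma)]$ is invertible.

**H5.** There is an integrable function $\psi$ on $\mathbb R^d$ such that, for all $x$ and all Borel $\Delta\subset C_0$,
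$$\big\|U(\Delta)-E[U(\Delta)\mid\mathcal F_{C_x^c}]\big\|_{L^2}\le\psi(x).$$

Under H3, assumption H5 is automatic for finite range interactions. Under H1, we have $|\Lambda_n^r\setminus\Lambda_n^{-r}|=o(v_n)$ for every $r$, and the mean ergodic theorem applies along $(\Lambda_n)$. We put $\Lambda_n^\circ=\{x:C_x\subset\Lambda_n\}$.

### 4.1. The score at the true parameter

Multiplying $f$ by a bounded function of $\gamma_{\Delta^c}$ in (2) gives $E[U(\Delta)\mid\mathcal F_{\Delta^c}]=0$. By H3 and H5, it follows that
$$\big|E[U(\Delta)U(\Delta')^\top]\big|\le c\,\psi(x-y)\qquad\text{for }\Delta\subset C_y,\ \Delta'\subset C_x.\tag{3}$$
In particular, $\Sigma=\int E[U(C_0)U(C_x)^\top]\,dx$ is well defined. Gaussian limits below are allowed to be degenerate.

**Proposition 2.** *Assume H1–H3 and H5. For every $u\in\mathbb R^p$, uniformly over measurable $g$ with $|g|\le1$,*
$$E\big[g(\hat\alpha_n)e^{iu\cdot U(\Lambda_n)/\sqrt{v_n}}\big]=E[g(\hat\alpha_n)]\,e^{-u^\top\Sigma u/2}+o(1).$$

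**Proof.** Put $Y_x=u\cdot U(C_x)$ and $S=\int_{\Lambda_n^\circ}Y_x\,dx$. Since $U(\Lambda_n)=\int U(\Lambda_n\cap C_x)\,dx$, inequality (3) gives $E(u\cdot U(\Lambda_n)-S)^2=o(v_n)$. It therefore suffices to study
$$\phi_n(t)=E\big[g(\hat\alpha_n)e^{itS/\sqrt{v_n}}\big],\qquad 0\le t\le1.$$

Let $\gamma^x$ be $\gamma$ resampled in $C_x$. Conditional independence and centering give $E[Y_x(\gamma)G(\gamma^x)]=0$ for every square integrable $G$. With $D_x=S(\gamma)-S(\gamma^x)$, we obtain
$$\phi_n'(t)=\frac i{\sqrt{v_n}}\int_{\Lambda_n^\circ}E\Big[Y_x\,e^{itS/\sqrt{v_n}}\Big(g(\hat\alpha_n(\gamma))-g(\hat\alpha_n(\gamma^x))\,e^{-itD_x/\sqrt{v_n}}\Big)\Big]dx.\tag{4}$$

Let $\Omega_x=\{\hat\alpha_n(\gamma^x)\ne\hat\alpha_n(\gamma)\}$. Apply Lemma 2 to a grid of unit cubes with period $R+2$, and integrate over the shifts of this grid. This gives $\int_{\Lambda_n^\circ}P(\Omega_x)\,dx\le c$. Hence, for every $M$,
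$$\int_{\Lambda_n^\circ}E[Y_x^2\mathbf 1_{\Omega_x}]\,dx\le cM^2+v_nE[Y_0^2\mathbf 1_{|Y_0|>M}],$$
so this integral is $o(v_n)$. By the Cauchy–Schwarz inequality, $\int_{\Lambda_n^\circ}E[|Y_x|\mathbf 1_{\Omega_x}]\,dx=o(\sqrt{v_n})$. We may thus replace $\hat\alpha_n(\gamma^x)$ by $\hat\alpha_n(\gamma)$ in (4), at a cost $o(1)$.

By H5, $\|Y_y(\gamma)-Y_y(\gamma^x)\|_{L^2}\le c\psi(x-y)$. So $|D_x|$ is bounded by
$$\bar D_x=\int_{\mathbb R^d}|Y_y(\gamma)-Y_y(\gamma^x)|\,dy\in L^2.$$
Replacing $1-e^{-itD_x/\sqrt{v_n}}$ by $itD_x/\sqrt{v_n}$ costs at most $cE[|Y_0|\bar D_0\min(1,\bar D_0/\sqrt{v_n})]$, which tends to zero.

Next, let $D_x^\infty=\int_{\mathbb R^d}(Y_y(\gamma)-Y_y(\gamma^x))\,dy$. Then
$$\|D_x-D_x^\infty\|_{L^2}\le c\int_{(\Lambda_n^\circ)^c}\psi(x-y)\,dy,$$
and the average of this bound over $x\in\Lambda_n^\circ$ tends to zero. Finally, $E[Y_xD_x^\infty\mid\gamma]=\Gamma(\tau_x\gamma)$ for an integrable function $\Gamma$ with $E\Gamma=\int E[Y_0Y_y]\,dy=u^\top\Sigma u$. By the ergodic theorem,
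$$\phi_n'(t)=-tE\Big[g(\hat\alpha_n)e^{itS/\sqrt{v_n}}\frac1{v_n}\int_{\Lambda_n^\circ}\Gamma(\tau_x\gamma)\,dx\Big]+o(1)=-t\,u^\top\Sigma u\,\phi_n(t)+o(1),$$
uniformly in $t$ and $g$. Integrating this equation proves the claim. □

### 4.2. Asymptotic normality when $\alpha^*$ is unknown

We distinguish two situations.

**(I)** The finite values of $H_\Lambda^{\alpha,\theta}(\gamma)$ do not depend on $\alpha$.

**(II)** We have $|\hat\alpha_n-\alpha^*|=o_P(v_n^{-1/2})$, and $E[(G_\epsilon e^{-h}+G'_\epsilon)(0,\gamma)]\le c\epsilon$ for small $\epsilon$, where
$$G_\epsilon=\sup_\alpha\|h^{\alpha,\cdot}-h^\cdot\|,\qquad G_\epsilon'=\sup_\alpha\|e^{-h^{\alpha,\cdot}}-e^{-h^\cdot}\|.$$
The suprema run over the $\alpha\le\alpha^*$ within distance $\epsilon$ of $\alpha^*$ for which the local energy is defined and finite.

In case (I), not even the consistency of $\hat\alpha_n$ is assumed.

**Theorem 1.** *Assume H1–H5, and either (I) or (II). Then*
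$$\hat\theta_n-\tilde\theta_n=o_P(v_n^{-1/2}),\qquad \sqrt{v_n}(\hat\theta_n-\theta^*)\Longrightarrow\mathcal N(0,W^{-1}\Sigma W^{-1}).$$
*Moreover, $\sqrt{v_n}(\hat\theta_n-\theta^*)$ is asymptotically independent of $\hat\alpha_n$, in the sense of Proposition 2.*

*Suppose in addition that $\|h^\cdot\|$ is bounded, that $E\,\gamma(\mathrm{Piv})$ is bounded in $n$ and, in case (II), that $|\hat\alpha_n-\alpha^*|=O_P(1/v_n)$. Then $\hat\theta_n-\tilde\theta_n=O_P(1/v_n)$.*

**Proof.** We use Section 3 with $\Lambda=\Lambda_n$. Write
$$v_n\big(PLL_n(\alpha^*,\theta)-PLL_n(\hat\alpha_n,\theta)\big)=\mathcal E_n(\theta)+\mathcal E'_n(\theta),\qquad \mathcal E_n(\theta)=\mathsf B_{\mathrm{Bl}}(e^{-h^\theta})+\mathsf D_{\mathrm{Bl}}(h^\theta).$$
The term $\mathcal E_n'$ records the change of the local energies at unblocked sites, and vanishes in case (I). In case (II), on the event $|\hat\alpha_n-\alpha^*|\le\epsilon$,
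$$\|\mathcal E_n'\|\le\mathsf D_{\Lambda_n}(G_\epsilon)+\mathsf B_{\Lambda_n}(G_\epsilon').$$
By (2), the right side has mean at most $c\epsilon v_n$. So $\|\mathcal E'_n\|=o_P(\sqrt{v_n})$ in both cases.

Let $F=1+|f|$. By Proposition 1, $E\nu_F(\mathrm{Bl})\le cE\max_z\nu_F(C_z)$, where $z\in\mathbb Z^d$ ranges over the $O(v_n)$ cubes meeting $\Lambda_n$. For every $M$,
$$E\max_z\nu_F(C_z)^2\le M^2+cv_nE\big[\nu_F(C_0)^2\mathbf 1_{\nu_F(C_0)>M}\big].$$
Hence H3 yields
$$E\nu_F(\mathrm{Bl})=o(\sqrt{v_n}).\tag{5}$$
In particular, $|\nabla\mathcal E_n(\theta^*)|\le\nu_F(\mathrm{Bl})=o_P(\sqrt{v_n})$. Moreover, with $G=\|h^\cdot\|$ and $G'=\|e^{-h^\cdot}\|$,
$$\|\mathcal E_n\|\le M\nu_1(\mathrm{Bl})+\mathsf D_{\Lambda_n}(G\mathbf 1_{G>M})+\mathsf B_{\Lambda_n}(G'\mathbf 1_{G'>Me^{-h}}).$$
Use (5), (2) and H2, and let first $n$ and then $M$ tend to infinity. This gives $E\|\mathcal E_n\|=o(v_n)$.

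By (2) and the ergodic theorem in the separable Banach space $C^2(\Theta)$, the function $PLL_n(\alpha^*,\cdot)$ converges in probability to
$$\mathcal K(\theta)=E\big[(e^{-h^\theta}+h^\theta e^{-h})(0,\gamma)\big].$$
By the above bounds, so does $PLL_n(\hat\alpha_n,\cdot)$. We have $\nabla^2\mathcal K(\theta^*)=W$ and
$$\mathcal K(\theta)-\mathcal K(\theta^*)=E\big[e^{-h}\big(e^{h-h^\theta}-(h-h^\theta)-1\big)\big],$$
which is positive for $\theta\ne\theta^*$ by H4. Both estimators therefore converge to $\theta^*$ in probability.

A Taylor expansion of the gradients shows that $\sqrt{v_n}(\hat\theta_n-\theta^*)$ and $\sqrt{v_n}(\tilde\theta_n-\theta^*)$ both equal $-W^{-1}U(\Lambda_n)/\sqrt{v_n}+o_P(1)$. Proposition 2 proves the first part.

Under the additional assumptions, Proposition 1 gives
$$E\|\mathcal E_n\|\le cE\nu_1(\mathrm{Bl})=cE\nu_1(\mathrm{Piv})=O(1),$$
and we also have $\|\mathcal E_n'\|=O_P(1)$. The two contrasts then differ by $O_P(1/v_n)$ in $C^2(\Theta)$. Their Hessians near $\theta^*$ are uniformly positive with probability tending to one, so their minimizers differ by $O_P(1/v_n)$. □

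### 4.3. Joint limit law

Suppose now that $\alpha^*$ is interior to $\mathcal A$. The next assumption describes the places where a constraint is nearly saturated.

**S3.** For $l\le q$ and small $\epsilon>0$, there is a counting measure $N_l^\epsilon$ on $\mathbb R^d$, nondecreasing in $\epsilon$, which is a translation covariant function of the valid configuration $\gamma$. Its restriction to any $\Delta$ depends only on $\gamma_{\Delta^R}$, and the following hold.

- (a) For bounded $\Lambda$, $\ N_l^\epsilon(\Lambda^{-R})>0\ \Rightarrow\ \alpha_l^*-A_{\Lambda,l}<\epsilon\ \Rightarrow\ N_l^\epsilon(\Lambda^R)>0$.
- (b) For some bounded $B\supset C_0$, the variable $\epsilon^{-1}E[N^\epsilon_l(C_0)\mid\mathcal F_{B^c}]$ converges in $L^1$ as $\epsilon\to0$. Its limit $k_l$ has mean $\kappa_l>0$.
- (c) With $N^\epsilon=\sum_lN^\epsilon_l$, we have $E[N^\epsilon(D)(N^\epsilon(D)-1)]=o(\epsilon)$ for every bounded $D$.

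**Theorem 2.** *Under H1 and S3, $v_n(\alpha^*-\hat\alpha_n)$ converges in law to a vector $\mathcal E$ of independent exponential variables with rates $\kappa_1,\dots,\kappa_q$. If the assumptions of the first part of Theorem 1 also hold, then*
$$\big(v_n(\alpha^*-\hat\alpha_n),\sqrt{v_n}(\hat\theta_n-\theta^*)\big)\Longrightarrow(\mathcal E,\mathcal N),$$
*where $\mathcal N\sim\mathcal N(0,W^{-1}\Sigma W^{-1})$ is independent of $\mathcal E$.*

**Proof.** Fix $t\in(0,\infty)^q$. Put $N=\sum_lN_l^{t_l/v_n}$, $k=\sum_lt_lk_l$, $\lambda=Ek$ and $X=N(\Lambda_n)$. By (b), $N$ has intensity $(\lambda+o(1))/v_n$. By (a) and H1,
$$P\big(v_n(\alpha^*-\hat\alpha_n)\ge t\big)=P(X=0)+o(1),\qquad E\Big|X-\int_{\Lambda_n^\circ}N(C_x)\,dx\Big|\to0.$$

The variable $X_x=N(\Lambda_n\setminus(B+x)^{2R})$ is almost surely $\mathcal F_{(B+x)^c}$-measurable. Uniformly in $s\ge0$ and $x\in\Lambda_n^\circ$, we have
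$$\begin{aligned}E[N(C_x)e^{-sX}]&=e^{-s}E[N(C_x)e^{-sX_x}]+o(1/v_n)\\&=e^{-s}v_n^{-1}E[k(\tau_x\gamma)e^{-sX_x}]+o(1/v_n)\\&=e^{-s}v_n^{-1}E[k(\tau_x\gamma)e^{-sX}]+o(1/v_n).\end{aligned}$$
The first line uses (c), the second uses (b), and the third uses $E[k\mathbf 1_{N(B^{2R})>0}]\to0$.

Integrate in $x$ and apply the ergodic theorem. The function $\phi_n(s)=Ee^{-sX}$ then satisfies $\phi_n'(s)=-\lambda e^{-s}\phi_n(s)+o(1)$. So $X$ converges to a Poisson variable of mean $\lambda$, and $P(X=0)\to\exp(-\sum_l\kappa_lt_l)$.

The joint statement follows from the asymptotic independence in Theorem 1. □

**Remark 1.** Some rate is needed in (II), and the hypotheses of [9] alone do not imply asymptotic normality. Consider hard spheres with minimal distance $1-(\alpha-1)^3$, where $\alpha\in[1/2,3/2]$ and $\alpha^*=1$, and with finite local energy $\theta+\alpha$. This reparametrizes a model of Section 6.1. Hence $v_n(1-\hat\alpha_n)^3\Rightarrow\mathcal E$ and $\hat\theta_n+\hat\alpha_n=\theta^*+1+O_P(v_n^{-1/2})$. It follows that $v_n^{1/3}(\hat\theta_n-\theta^*)\Rightarrow\mathcal E^{1/3}$.

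## 5. Efficient estimation without removable points

In this section, H2–H5 and S3 are not assumed. Let $K_L=[0,L]^d$. We make instead the following assumptions.

**T1.** The finite values of the energy are $H_\Lambda^{\alpha,\theta}=\theta\cdot T_\Lambda$, where $T_\Lambda$ does not depend on the parameters. Moreover, $T_\Delta(\gamma')=T_\Delta(\gamma)$ whenever $\gamma$ is valid and $\gamma'=\gamma$ on $\Delta^R$.

**T2.** There is $m$ such that $E|T_{K_L}|^3\le cL^m$ for $L\ge1$.

**T3.** The measure $\mu$ is not a Gibbs measure for any $(\alpha^*,\theta)$ with $\theta\ne\theta^*$.

Assumption T3 is necessary for consistent estimation. Models with a known hardcore, or with none, are included by taking $\mathcal A$ to be a single point.

Let the $\Lambda_n$ be cubes satisfying H1. Choose $L_n\to\infty$ with $L_n\le\log v_n$, and put $M_n=v_n^{2/5}$. The *blocks* $B_i$ are the cubes of side $L_n$, in a grid of period $L_n+R+1$, that lie in $\Lambda_n$. Let $G_i$ be the set of configurations $\zeta$ in $B_i$ such that
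$$A_{B_i}(\zeta+\gamma_{B_i^c})\le\hat\alpha_n\quad\text{and}\quad|T_{B_i}(\zeta+\gamma_{B_i^c})|\le M_n.$$
We define $\check\theta_n$ as a minimizer on $\Theta$ of the convex function
$$\mathcal L_n(\theta)=\sum_i\Big[\theta\cdot T_{B_i}(\gamma)+\log\int_{G_i}e^{-\theta\cdot T_{B_i}(\zeta+\gamma_{B_i^c})}\pi_{B_i}(d\zeta)\Big].$$
Blocks for which the integral vanishes are omitted.

Put
$$S_\Lambda=T_\Lambda-E[T_\Lambda\mid\mathcal F_{\Lambda^c}],\qquad V_\Lambda=\operatorname{Var}(T_\Lambda\mid\mathcal F_{\Lambda^c}).$$
When $\alpha^*$ is known, $-S_\Lambda$ and $V_\Lambda$ are the score and the Fisher information of the exact likelihood of $\gamma_\Lambda$ given the outside. Finally, let
$$I_n=\sum_iV_{B_i},\qquad J_\ell=(\ell+R+1)^{-d}EV_{K_\ell}.$$
The symbol $\succeq$ denotes the order of symmetric matrices.

**Theorem 3.** *Assume T1–T3.*

*(i) The matrix $J_\ell$ is positive definite for large $\ell$, and $I_n/v_n\succeq J_\ell+o_P(1)$ for every $\ell$. Moreover,*
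$$I_n^{1/2}(\check\theta_n-\theta^*)\Longrightarrow\mathcal N(0,\mathrm{Id}),\qquad 2\big(\mathcal L_n(\theta^*)-\mathcal L_n(\check\theta_n)\big)\Longrightarrow\chi^2_p .$$
*In particular, $\check\theta_n-\theta^*=O_P(v_n^{-1/2})$.*

*(ii) If $\sup_\ell\operatorname{tr}J_\ell<\infty$, then the specific Fisher information $J=\lim EV_{\Lambda_n}/v_n$ exists and is positive definite, and*
$$\sqrt{v_n}(\check\theta_n-\theta^*)=-J^{-1}S_{\Lambda_n}/\sqrt{v_n}+o_P(1)\Longrightarrow\mathcal N(0,J^{-1}).$$

Part (i) covers the case of infinite information, which may arise at a critical point. The proof rests on a superadditivity property.

**Lemma 3.** *Assume T1 and T2. Let $\Delta_i$ be cubes contained in a cube $\Lambda$, at mutual distances greater than $R$, and let $\mathcal G=\mathcal F_{(\cup\Delta_i)^c}$. Given $\mathcal G$, the $S_{\Delta_i}$ are independent and centered, with covariances $V_{\Delta_i}$, and*
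$$S_\Lambda=\sum_iS_{\Delta_i}+E[S_\Lambda\mid\mathcal G].\tag{6}$$
*Furthermore, for every $\ell\geq1$,*
$$V_\Lambda\succeq(\ell+R+1)^{-d}\,E\Big[\int_{\{x:\,K_\ell+x\subset\Lambda\}}V_{K_\ell+x}\,dx\ \Big|\ \mathcal F_{\Lambda^c}\Big].\tag{7}$$

**Proof.** By S2 and T1, neither $T_{\Delta_i}$ nor the conditional law of $\gamma_{\Delta_i}$ given $\mathcal F_{\Delta_i^c}$ depends on the content of the other cubes. This gives the conditional independence.

By (1), $T_\Lambda-\sum_iT_{\Delta_i}$ is unchanged when any one cube is resampled. Resampling the cubes in turn produces a conditionally independent copy of $\gamma$ given $\mathcal G$. So this difference is almost surely $\mathcal G$-measurable, which proves (6).

The terms of (6) are conditionally orthogonal, whence $V_\Lambda\succeq E[\sum_iV_{\Delta_i}\mid\mathcal F_{\Lambda^c}]$. Apply this to a grid of cubes with side $\ell$ and period $\ell+R+1$. Averaging over the shifts of the grid gives (7). □

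**Proof of Theorem 3.** *Step 1: the information.* Taking expectations in (7) gives, for $L>\ell$,
$$(L+R+1)^dJ_L\succeq(L-\ell)^dJ_\ell.\tag{8}$$
Hence the kernels of the $J_\ell$ decrease. Suppose that some $u\ne0$ belongs to all of them. Then $u\cdot T_\Lambda$ is almost surely $\mathcal F_{\Lambda^c}$-measurable for every large cube $\Lambda$, and so, by (1), for every bounded $\Lambda$. Thus $\mu$ is also a Gibbs measure for $\theta^*+tu$ when $t$ is small, contradicting T3. Therefore $J_\ell$ is positive definite for large $\ell$.

Fix $\ell$ and apply (7) to each block. By the ergodic theorem and stationarity, the right side of (7) differs from $(L_n-\ell)^dJ_\ell$ by $o(L_n^d)$ in $L^1$, uniformly over the blocks. There are $(1+o(1))v_n/L_n^d$ blocks. Summing over them gives
$$I_n/v_n\succeq J_\ell-\varrho_n,\qquad E|\varrho_n|\to0.\tag{9}$$
In particular, $|I_n^{-1/2}|\le cv_n^{-1/2}$ with probability tending to one.

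Let $Z_n=I_n^{-1/2}\sum_iS_{B_i}$. Given the configuration outside the blocks, this is a sum of independent centered vectors with total covariance $\mathrm{Id}$. By T2, $v_n^{-3/2}\sum_iE|S_{B_i}|^3\to0$. Lyapunov's theorem, applied conditionally, gives $Z_n\Rightarrow\mathcal N(0,\mathrm{Id})$.

*Step 2: the plug-in.* Let $Q_i$ be the law of $\gamma_{B_i}$ given $\mathcal F_{B_i^c}$. Freezing $\hat\alpha_n$ at its observed value, put
$$e_i=Q_i(G_i^c),\qquad r_i=Q_i\big(|T_{B_i}|^2\mathbf 1_{|T_{B_i}|>M_n}\big).$$
Since $A_{B_i}\le A_{\Lambda_n}$, Lemma 2 and T2 give
$$E\sum_ie_i\le2q+cv_nL_n^mM_n^{-3}=O(1),\qquad E\sum_ir_i\le cv_nL_n^mM_n^{-1}=o(M_n^2).$$
Assumption T2 also shows that all observed values $|T_{B_i}|$ are at most $M_n$ with probability tending to one. We work on this event.

Let $\hat Q_i=Q_i(\cdot\mid G_i)$. For an omitted block, let $\hat Q_i$ be the point mass at $\gamma_{B_i}$. Let $\hat T_i$ and $\hat V_i$ be the mean and covariance of $T_{B_i}$ under $\hat Q_i$, and let $\bar T_i$ be its mean under $Q_i$.

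Split $Q_i$ along $G_i$ and center at $\hat T_i$, noting that $|\hat T_i|\le M_n$. This yields
$$|\bar T_i-\hat T_i|\le2M_ne_i+r_i/M_n,\qquad |V_{B_i}-\hat V_i|\le c(M_n^2e_i+r_i).$$
Consequently,
$$\sum_i|\bar T_i-\hat T_i|=O_P(M_n)=o_P(\sqrt{v_n}),\qquad\sum_i|V_{B_i}-\hat V_i|=O_P(M_n^2)=o_P(v_n).\tag{10}$$

*Step 3: the quadratic expansion.* For $|u|M_n\le1$,
$$\begin{aligned}\mathcal L_n(\theta^*+u)-\mathcal L_n(\theta^*)&=\sum_i\Big[u\cdot(T_{B_i}(\gamma)-\hat T_i)+\log\hat Q_i\big(e^{-u\cdot(T_{B_i}-\hat T_i)}\big)\Big]\\&=u\cdot\sum_i(T_{B_i}(\gamma)-\hat T_i)+\tfrac12\big(1+O(|u|M_n)\big)\sum_iu^\top\hat V_iu .\end{aligned}$$
Take $u=I_n^{-1/2}w$. By (9) and (10), this equals $w\cdot Z_n+|w|^2/2+o_P(1)$, uniformly for bounded $w$. By convexity and the tightness of $Z_n$,
$$I_n^{1/2}(\check\theta_n-\theta^*)=-Z_n+o_P(1),\qquad 2(\mathcal L_n(\theta^*)-\mathcal L_n(\check\theta_n))=|Z_n|^2+o_P(1).$$
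This proves (i).

*Step 4: efficiency.* By (8), $u^\top J_Lu\to\sup_\ell u^\top J_\ell u$ for every $u$. Under the assumption of (ii), polarization shows that $J_L$ converges to a positive definite matrix $J$. Both $EV_{\Lambda_n}/v_n$ and $EI_n/v_n$ then tend to $J$.

The matrix $I_n/v_n-J_\ell+\varrho_n$ is nonnegative by (9), and its expected trace tends to $\operatorname{tr}(J-J_\ell)$. Letting $\ell\to\infty$ shows that $I_n/v_n\to J$ in $L^1$. Finally, by (6),
$$E\Big|S_{\Lambda_n}-\sum_iS_{B_i}\Big|^2=\operatorname{tr}(EV_{\Lambda_n}-EI_n)=o(v_n).$$
Together with Step 3, this proves (ii). □

**Remark 2.** Require each point to have exactly one other point within distance $1$, at a distance at most $\alpha<1$, and take $T_\Lambda=\gamma(\Lambda)$. No point is removable, so pseudo-likelihood cannot be used. Nevertheless T1 and T2 hold. So does T3, because the outside of a large cube does not determine the number of pairs inside it.

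## 6. Examples

We return to the three models of [9]. A minimal distance $r$ enters $\alpha$ as the coordinate $-r$, so that S1 holds. We take $\alpha^*$ interior to $\mathcal A$ and enlarge $R$ when convenient.

### 6.1. Hard spheres

Let $\alpha=-r$, with $r>0$ on $\mathcal A$. Fix $0=r_0<r_1<\dots<r_k$ and $s>d$. The energy is
$$H_\Lambda^{\alpha,\theta}(\gamma)=\theta_0\gamma(\Lambda)+\sum_{\{x,y\}\subset\gamma,\ \{x,y\}\cap\Lambda\ne\emptyset}\Phi(|x-y|).$$
Here $\Phi(t)=+\infty$ for $t<r$, and otherwise
$$\Phi(t)=\sum_{j=1}^k\theta_j\mathbf 1_{[r+r_{j-1},\,r+r_j)}(t)+\theta_{k+1}t^{-s}.$$
We restrict to configurations with $\sum_{x\in\gamma}(1+|x|)^{-s}<\infty$. Any of the terms may be omitted, along with its parameter. The model of [9] keeps only the steps.

### 6.2. Hardcore Delaunay tessellations

Let $d=2$ and $\alpha=(\rho,-r)$, with $0<r<\rho$ on $\mathcal A$. We restrict to configurations whose convex hull is the plane.

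Consider the Delaunay triangles whose closed circumdisc meets $\Lambda$. The energy is $+\infty$ if one of them has circumradius greater than $\rho$ or a side shorter than $r$. Otherwise it is $\theta$ times the sum of their perimeters. Both hardcore parameters are estimated, a case left aside in Remark 5 of [9].

A configuration is valid exactly when its points are at mutual distances at least $r^*$ and every location is within $\rho^*$ of one of them.

### 6.3. Forced clustering

Let $\mathcal A=[\underline\alpha,\overline\alpha]\subset(0,\infty)$, and let $\Phi$ be bounded and continuous, with $\Phi(0)\neq0$. Let $d_j(x)$ be the distance from $x\in\gamma$ to its $j$th nearest neighbor.

The energy is $+\infty$ if $d_k(x)>\alpha$ for some $x\in\gamma\cap\Lambda^{\overline\alpha}$. Otherwise it is
$$\theta\sum_{x\in\gamma\cap\Lambda^{\overline\alpha}}\ \sum_{j\le k}\Phi(d_j(x)).$$
Using $\Lambda^{\overline\alpha}$ in place of the set $\Lambda^\alpha$ of [9] does not change the Gibbs measures.

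### 6.4. Verification of the assumptions

**Proposition 3.** *Assume H1. For each of the three models and every stationary ergodic Gibbs measure, all the conclusions of Theorems 1 and 2 hold, including $\hat\theta_n-\tilde\theta_n=O_P(1/v_n)$. The last two models also satisfy T1–T3.*

**Proof.** *Step 1: assumptions other than S3.* Assumptions S1 and S2 follow from the definitions, as do (I) and T1 for the last two models. For tessellations, note that if $\gamma'$ agrees with a valid configuration on $\Delta^{2\rho^*+1}$, then no empty disc of $\gamma'$ whose closure meets $\Delta$ has radius greater than $\rho^*$.

In the first two models, the number of points per unit cube is bounded. In the third, inserting a point alters the distances $d_1,\dots,d_k$ of a bounded number of points. So in all cases $h^\theta=\theta\cdot f$ with $f$ bounded. The number of pivotal points of $\gamma$ is bounded in the first two models by Proposition 1. It is at most one in the third, since deleting a point cannot lower $d_k$ at another point.

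In the third model, a non-removable point is within $\alpha^*$ of some $y\in\gamma$ having exactly $k$ neighbors within that distance. A cube of diameter $\alpha^*$ containing such a $y$ contains at most $k+1$ points. Hence a bounded set $D$ contains at most $c_0=c_0(D)$ non-removable points. Equation (2) with $F=\mathbf 1_{\gamma(D)=j}$ gives
$$(j+1-c_0)P(\gamma(D)=j+1)\le cP(\gamma(D)=j).$$
So $\gamma(D)$ has moments of all orders. This proves H2 and H3 for all the models, and T2 for the last two.

The last two models have finite range, which gives H5. For them, H4 reduces to the identifiability condition proved in Propositions 5 and 6 of [9]. By (2), it implies T3.

For hard spheres, a valid modification in a distant cube $C_x$ changes $U(\Delta)$ by $O(|x|^{-s})$, uniformly in $\Delta\subset C_0$. This gives H5. To check H4, suppose that $u\cdot f(0,\gamma)=0$ almost surely. Compare a configuration that is empty in a large ball around $0$ with the same configuration plus one point in this ball. The pair potential with coefficients $u$ must vanish almost everywhere beyond $r^*$, so $u_1=\dots=u_{k+1}=0$, and then $u_0=0$.

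Still for hard spheres, $G_\epsilon$ and $G'_\epsilon$ are bounded. They vanish at $(0,\gamma)$ unless some $x\in\gamma$ has $|x|\in\bigcup_j[r^*+r_j,r^*+r_j+\epsilon]$, an event of probability $O(\epsilon)$. The rate required in (II) will follow from S3 and the first part of Theorem 2.

*Step 2: the measures $N_l^\epsilon$.* The *size* and *center* of a pair are its length and midpoint. Those of a triple are its circumradius and circumcenter. We let $N_l^\epsilon$ count the centers of the following tuples:

- for a minimal distance, the pairs of size less than $r^*+\epsilon$;
- for $\rho$, the Delaunay triangles of size greater than $\rho^*-\epsilon$;
- for clustering, the unordered pairs of size greater than $\alpha^*-\epsilon$ in which one point is a $k$th nearest neighbor of the other.

Then S3(a) holds. For tessellations, note that in a valid configuration a pair shorter than $\sqrt2\,r^*$ is a Delaunay edge.

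*Step 3: a bound on correlation functions.* Let $D$ be a ball, $B$ a much larger concentric ball, and $\xi=\gamma_{B^c}$. By the Mecke formula, the conditional factorial moment density of order $j\le6$ at $\mathbf x\in D^j$ is
$$\varrho_\xi(\mathbf x)=Z_B(\xi)^{-1}\int e^{-H_B(\zeta+\xi+\mathbf x)}\pi_B(d\zeta),$$
where tuples are identified with configurations. We claim that, for some integer $m_0$,
$$\varrho_\xi(\mathbf x)\le c\,E[(1+\gamma(B))^{m_0}\mid\xi].\tag{11}$$

Let $\omega=\zeta+\xi$ and suppose that $\omega+\mathbf x$ is valid. We repair $\omega$ as follows.

- For hard spheres, nothing is added.
- For clustering, cover the $\alpha^*$-neighborhood of $D$ by finitely many cubes of diameter less than $\alpha^*$, and add $k+1$ arbitrary points in each cube.
- For tessellations, fix $a$ and $\delta>0$ with $r^*+2\delta<a<\rho^*-3\delta$. In the $\rho^*$-neighborhood of $D$, add points one at a time, each at distance at least $a$ from all points present, until this is impossible. Each new point may then be moved by up to $\delta$.

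In each case we obtain some $i\le m_0$ and a set of tuples $\mathbf y\in B^i$, of Lebesgue measure bounded below, for which $\omega+\mathbf y$ is valid and $H_B(\omega+\mathbf y)\le H_B(\omega+\mathbf x)+c$. Therefore
$$e^{-H_B(\omega+\mathbf x)}\le c\sum_{i=0}^{m_0}\int_{B^i}e^{-H_B(\omega+\mathbf y)}\,d\mathbf y .$$
Integrating in $\zeta$ and using the Mecke formula again gives (11).

*Step 4: convergence in S3(b), and S3(c).* Write a tuple as $z+t\mathbf u$, with center $z$, size $t$ and shape $\mathbf u$. Lebesgue measure becomes $t^\beta dz\,dt\,\sigma(d\mathbf u)$, with $\sigma$ finite. Here $\beta=d-1$ for pairs, and $\beta=3$ for planar triples (the Blaschke–Petkantschin formula).

Let $t^*$ be the critical size, and let $\chi$ be the indicator of the Delaunay or nearest neighbor condition, if any. Then $E[N_l^\epsilon(C_0)\mid\xi]$ is the integral, over the interval of length $\epsilon$ on the allowed side of $t^*$, of
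$$\frac{t^\beta}{Z_B(\xi)}\int_{C_0}\iint(\chi e^{-H_B})\big(\zeta+\xi+(z+t\mathbf u)\big)\,\pi_B(d\zeta)\,\sigma(d\mathbf u)\,dz.\tag{12}$$

Fix all variables but $t$. The combinatorial structure of the integrand is determined by the signs of finitely many polynomials in $t$. These signs are constant on a punctured one-sided neighborhood of $t^*$, so the integrand has a one-sided limit there. It is bounded by $\exp(c(1+\zeta(B)+\xi(B^R)))$, which is $\pi_B$-integrable. Hence (12) converges for almost every $\xi$, and (11) upgrades this to convergence in $L^1$.

By (11), the factorial moment densities of order at most six are locally bounded. For S3(c), it thus suffices to consider two distinct, possibly overlapping, tuples in a bounded set. We must show that both sizes are within $\epsilon$ of their critical values only on a set of Lebesgue measure $o(\epsilon)$.

Parametrize the tuple with more points (either one, in case of equality) by $(z,t,\mathbf u)$. The variable $t$ ranges over an interval of length $\epsilon$. At $t=t^*$, the other tuple has exactly critical size only for a null set of the remaining variables. Dominated convergence gives the claim.

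*Step 5: positivity of $\kappa_l$.* Take a valid configuration, delete its points in a large ball $D$ around $0$, and insert a tuple of critical size centered at some $z$ in the interior of $C_0$. We complete the configuration as follows.

- For hard spheres, nothing is added.
- For clustering, call the pair $\{x,y\}$. Add $k-1$ points near its midpoint and $k$ points near $y+(y-x)/2$. Repair the points near the boundary of $D$ with small cubes, as in Step 3.
- For a pair in a tessellation, use the greedy completion of Step 3.
- For a triangle, take it equilateral, and run the greedy completion only outside the disc $B(z,\rho^*+\delta)$. Every location in $D^{\rho^*}$ other than $z$ is then at distance less than $\rho^*$ from the configuration. A neighborhood of $z$ stays covered as long as the triangle is acute and has circumradius at most $\rho^*$.

In each case, the configuration stays valid, with $\chi=1$, under small perturbations of $z$, of $\mathbf u$ and of the added points, and when $t$ moves slightly to the allowed side. Given $\xi$, the retained points in $B$ have a law absolutely continuous with respect to $\pi_{B\setminus D}$. By the Mecke formula, the limit of the integrand in (12) is therefore positive on a set of positive measure. Hence $\kappa_l>0$. □

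**Remark 3.** In Section 6.1, suppose that the local energies are computed only from points within distance $b_n\to\infty$ of $\Lambda_n$. The contrast then changes by $O(b_n^{d-s})$ in $C^2(\Theta)$. If $s>3d/2$, we can choose $b_n=o(v_n^{1/d})$ so that this change is $o(v_n^{-1/2})$, and the limit laws are unaffected. For cubic windows, the procedure then needs data only in a window of volume $(1+o(1))v_n$.
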